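\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,bm,hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Sph}{\mathbb S}
\newcommand{\ii}{\mathrm i}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\binf}{{\bm\infty}}
\newcommand{\bmm}{{\bm m}}
\newcommand{\bv}{{\bm v}}
\newcommand{\HdC}{{\mathbf H}_\C^2}
\newcommand{\HdR}{{\mathbf H}_\R^2}
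\newcommand{\PU}{\mathrm{PU}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Locally slim polygons, Sierpi\'nski carpets\\ and knotted limit sets in $\partial\HdC$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study limit sets of convex cocompact subgroups of $\PU(2,1)$ in the $3$-sphere that bounds the complex hyperbolic plane. Falbel, Guilloux and Will call a curve in this sphere slim when the Cartan invariants of its triples stay away from $\pm\pi/2$.

We impose a condition of this kind at a single scale, on horizontal polygons. Every Legendrian knot is a limit of such polygons, and complex reflections of order at most five placed along them generate convex cocompact groups. When the order is five, these groups contain undistorted fundamental groups of compact hyperbolic $3$-manifolds with geodesic boundary. It follows that the Sierpi\'nski carpet is the limit set of a convex cocompact subgroup of $\PU(2,1)$, which answers a question of Kapovich. When the order is two, we obtain convex cocompact surface groups whose limit sets are wild knots and whose quotients are not disc bundles.
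\end{abstract}

\section{Introduction}

This work is about the topology of limit sets in complex hyperbolic geometry. The complex hyperbolic plane $\HdC$ is the unit ball of $\C^2$, its group of holomorphic isometries is $\PU(2,1)$, and its boundary at infinity is the sphere $\Sph^3$ with its standard contact structure. A convex cocompact subgroup of $\PU(2,1)$ is Gromov hyperbolic, and its limit set in $\Sph^3$ is a copy of its Gromov boundary. One would like to know which spaces arise in this way, and how they can sit in the sphere.

The limit set of a uniform lattice is $\Sph^3$. For any other convex cocompact group it has empty interior, and it cannot have topological dimension two \cite[Theorem 17]{Kap22}; see \cite{DLMR} for a comparison with the other rank one symmetric spaces. In dimension one, Kapovich and Kleiner \cite{KK} showed that the boundary of a hyperbolic group with no splitting over a finite or virtually cyclic subgroup is a circle, a Menger curve or a Sierpi\'nski carpet. Circles come from Fuchsian groups. The Menger curve was realised in $\Sph^3$ by Granier \cite{Granier}. The remaining case is a question of Kapovich \cite[Section 10]{Kap19}: can a convex cocompact subgroup of $\PU(2,1)$ have a Sierpi\'nski carpet as its limit set? The familiar carpet groups act on real hyperbolic $3$-space. This does not help directly, since $\HdC$ has no totally geodesic hypersurface.

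We answer the question positively, using polygons in $\Sph^3$ that locally resemble the slim curves introduced by Falbel, Guilloux and Will \cite{FGW}.

\subsection{Locally slim polygons and polygon groups}

The Cartan invariant $\A\in[-\pi/2,\pi/2]$ of three distinct points of $\Sph^3$ is zero when they lie on an $\R$-circle and is $\pm\pi/2$ when they lie on a $\C$-circle. In \cite{FGW}, a set is called \emph{slim} if $|\A|$ is bounded away from $\pi/2$ on its triples. This is a quantitative way of being Legendrian, and a basic example is a \emph{bent $\R$-circle}, made of two horizontal half-lines in the Heisenberg group. A slim curve is studied there through the $\C$-circles that meet it twice, and through its vertical projection to $\C$.

Here we ask for slimness only at one scale. A \emph{locally slim polygon} (Definition \ref{def:polygon}) is a closed horizontal polygon with unit edges, which looks like a slightly bent $\R$-circle at each vertex and does not come back close to itself. Such polygons are flexible: after rescaling, they approximate any Legendrian knot (Proposition \ref{prop:approx}). Around each vertex we draw a $\C$-circle that meets the two adjacent edges. The complex lines bounded by consecutive circles are orthogonal, so the complex reflections of order $q$ in these lines define a representation of the \emph{polygon group}
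\[
G_{p,q}=\la\, g_i,\ i\in\Z/p\Z \mid g_i^q=[g_i,g_{i+1}]=1\,\ra .
\]

\begin{theorem*}[See Theorem \ref{thm:cc} and Proposition \ref{prop:ten}]
For $2\le q\le5$, the representation of $G_{p,q}$ attached to a locally slim $p$-gon is faithful and convex cocompact. Such representations thus exist for all large $p$. For $q\ge10$ and $p\ge5$, the group $G_{p,q}$ has no discrete faithful representation in $\PU(2,1)$.
\end{theorem*}

The proof is a ping-pong argument, and its essential inequality is read on the vertical projection. Deciding which polygon groups embed discretely in $\PU(2,1)$ is another problem from \cite[Section 10]{Kap19}. Granier's example is a representation of $G_{6,3}$, also by complex reflections. It was proved discrete by means of a Dirichlet domain, and its orbifold at infinity was identified by Ma and Xie \cite{MaXie}. We know of no earlier infinite family with $q\ge3$. In real hyperbolic $4$-space, representations of polygon groups were constructed by Bourdon \cite{Bourdon97}.

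\subsection{A Sierpi\'nski carpet}

For $q\ge3$ the boundary of $G_{p,q}$ is a Menger curve (see \cite{DO}). We find the carpet inside it. Consider the Coxeter group
\begin{equation}\label{eq:W}
W_p=\la\, \tau,\ s_i,\ i\in\Z/p\Z \mid \tau^2=s_i^2=(s_is_{i+1})^2=(\tau s_i)^3=1\,\ra .
\end{equation}
For every $p\ge5$, we embed an explicit finite index subgroup of $W_p$ in $G_{p,5}$ without distortion (Theorem \ref{thm:subgroup}). This leads to our main result.

\begin{theorem*}[Theorem \ref{thm:carpet}]
For every large enough $p$, there is a compact hyperbolic $3$-manifold $N_p$ with non-empty totally geodesic boundary such that $\pi_1(N_p)$ has finite index in $W_p$ and is isomorphic to a convex cocompact subgroup of $\PU(2,1)$. The limit set of this subgroup is homeomorphic to the Sierpi\'nski carpet.
\end{theorem*}

\subsection{Knotted limit circles}

Slim circles are unknotted \cite[Section 3.5.2]{FGW}. Locally slim polygons need not be, and the case $q=2$ transfers this to limit sets.

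\begin{theorem*}[See Theorem \ref{thm:knot} and Corollary \ref{cor:bundle}]
Let $K$ be a non-trivial knot. Every closed orientable surface group of large enough genus has a faithful convex cocompact representation in $\PU(2,1)$, with zero Toledo invariant, whose limit set is a wild knot with group containing $\pi_1(\Sph^3\setminus K)$. The quotient of $\HdC$ is not homeomorphic to a disc bundle, and the convex cocompact representations with zero Toledo invariant form a disconnected set.
\end{theorem*}

Stringing generators along a knot is a classical device in conformal geometry, used notably by Gromov, Lawson and Thurston \cite{GLT}. In $\PU(2,1)$, wild knots were first obtained as limit sets by Dutenhefner and Gusevskii \cite{DG}, for groups of Schottky type built on a string of tangent spheres. What is new here is that the groups are closed surface groups without parabolic elements. The convex cocompact surface groups of \cite{GKL,AGG,Bronstein} all uniformise disc bundles.

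\subsection{Further questions}

Our methods leave the following points undecided.
\begin{itemize}
\item Does $G_{p,q}$ embed discretely in $\PU(2,1)$ for $6\le q\le9$ and large $p$?
\item Which compact hyperbolic $3$-manifolds with geodesic boundary have a finite cover whose group is convex cocompact in $\PU(2,1)$?
\item If $q=2$ and the polygon follows a Legendrian unknot, is the quotient by a surface subgroup a disc bundle? If so, how does its Euler number depend on the Thurston--Bennequin invariant?
\end{itemize}

\section{Geometry of the sphere at infinity}

We fix notation in this section and recall a few standard facts. A general reference is \cite{Goldman}.

\subsection{Heisenberg coordinates and the Cartan invariant}

We use the Hermitian form $\la Z,Z'\ra=Z_1\overline{Z_3'}+2Z_2\overline{Z_2'}+Z_3\overline{Z_1'}$ on $\C^3$. Negative lines form $\HdC$, and null lines form $\Sph^3=(\C\times\R)\cup\{\infty\}$. The \emph{standard lifts} of $m=[z,t]$ and of $\infty$ are
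\[
\bmm=(-|z|^2+\ii t,\ z,\ 1)^T,\qquad \binf=(1,0,0)^T .
\]
We call $z=z(m)$ the \emph{vertical projection} of $m$. We have $\la\bmm,\binf\ra=1$ and, for $m'=[z',t']$,
\begin{equation}\label{eq:product}
\la\bmm,\bmm'\ra=-|z-z'|^2+\ii\bigl(t-t'+2\Im(z\overline{z'})\bigr).
\end{equation}
The formula $d(m,m')=|\la\bmm,\bmm'\ra|^{1/2}$ defines a distance on $\C\times\R$, the \emph{Cygan distance} \cite{Cygan}. By \eqref{eq:product},
\begin{equation}\label{eq:projection}
d(m,m')\ge|z(m)-z(m')| .
\end{equation}
Heisenberg translations and rotations about the vertical axis preserve \eqref{eq:product}. The dilation $\delta_\lambda[z,t]=[\lambda z,\lambda^2t]$, $\lambda>0$, multiplies $d$ by $\lambda$. All these maps belong to $\PU(2,1)$.

A path is \emph{horizontal}, or \emph{Legendrian}, if $dt=-2\Im(\bar z\,dz)$ along it. Two points are joined by a horizontal straight segment exactly when \eqref{eq:product} is real. Such a segment is an arc of an $\R$-circle through $\infty$. The \emph{Cartan invariant} of three distinct points is
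\[
\A(m,m',m'')=\arg\bigl(-\la\bmm,\bmm'\ra\la\bmm',\bmm''\ra\la\bmm'',\bmm\ra\bigr).
\]

If $g\in\Un(2,1)$ does not fix $\infty$, we set
\[
r(g)=\frac1{|\la g\binf,\binf\ra|}=r(g^{-1}).
\]
This is the squared radius of the isometric sphere of $g$, as the next classical lemma shows.

\begin{lemma}\label{lem:inversion}
Let $x\in\Sph^3\setminus\{\infty,g^{-1}\infty\}$ and let $X$ be any lift of $x$. Then
\[
|\la gX,\binf\ra|=\frac{d(x,g^{-1}\infty)^2}{r(g)}\,|\la X,\binf\ra|
\qquad\text{and}\qquad
d(gx,g\infty)\,d(x,g^{-1}\infty)=r(g).
\]
\end{lemma}

\begin{proof}
Arbitrary lifts $X,Y$ of points $x,y\ne\infty$ satisfy $|\la X,Y\ra|=|\la X,\binf\ra|\,|\la Y,\binf\ra|\,d(x,y)^2$. For the pair $(X,g^{-1}\binf)$ this is the first formula. For the pair $(gX,g\binf)$ it gives $|\la X,\binf\ra|=|\la gX,\binf\ra|\,d(gx,g\infty)^2/r(g)$. Multiplying the two equalities gives the second formula.
\end{proof}

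\subsection{Convex cocompact representations}\label{sec:cc}

We normalise the sectional curvature of $\HdC$ to lie in $[-4,-1]$, write $\dist$ for the Riemannian distance, and fix $o\in\HdC$. For a Hermitian norm on $\C^3$ invariant under the stabiliser of $o$, the Cartan decomposition shows that the operator norm of $g\in\Un(2,1)$ is comparable to $e^{\dist(o,go)}$. Hence there is a constant $C$ such that
\begin{equation}\label{eq:norm}
|\la g\binf,\binf\ra|\le C\,e^{\dist(o,go)}\qquad\text{for all }g\in\Un(2,1).
\end{equation}

A representation $\rho$ of a finitely generated group $\Gamma$ is \emph{convex cocompact} if the orbit map $w\mapsto\rho(w)o$ is a quasi-isometric embedding. We use the following consequences (see \cite{Bourdon95,Kap19}). The image is discrete and acts cocompactly on the convex hull of its limit set $\Lambda$. The group $\Gamma$ is hyperbolic, and the orbit map extends to a homeomorphism $B_\rho:\partial\Gamma\to\Lambda$. If $w_n\to\xi\in\partial\Gamma$, then $\rho(w_n)x\to B_\rho(\xi)$ for every $x$ in $\Omega=\Sph^3\setminus\Lambda$. If $\Gamma$ is non-elementary, then $\Lambda$ has no isolated point and lies in every non-empty closed invariant subset of $\Sph^3$. If $\Gamma$ is torsion-free, then $\rho(\Gamma)\backslash(\HdC\cup\Omega)$ is a compact manifold with boundary.

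\section{Locally slim polygons}

\subsection{Slimness at one scale}

For $i,j\in\Z/p\Z$, we denote by $|i-j|$ their distance in the cycle of length $p$.

\begin{definition}\label{def:polygon}
Let $p\ge16$. A \emph{locally slim $p$-gon} is a family of points $m_i=[z_i,t_i]$, indexed by $\Z/p\Z$, with the following properties.
\begin{enumerate}
\item[(P1)] $\la\bmm_i,\bmm_{i+1}\ra=-1$ for all $i$.
\item[(P2)] Any three consecutive points are distinct, and $|\A(m_{i-1},m_i,m_{i+1})|\le10^{-4}$.
\item[(P3)] $d(m_i,m_j)\ge7$ whenever $|i-j|\ge8$.
\end{enumerate}
\end{definition}

Condition (P1) says that $m_i$ and $m_{i+1}$ are joined by a horizontal segment of length one. After a translation and a rotation, three consecutive vertices become $[-1,0]$, $[0,0]$ and $[e^{\ii\theta},0]$, where $\theta\in(-\pi,\pi)$ is the turning angle of the projected polygon. They lie on a bent $\R$-circle and, as in \cite[Section 3.5.1]{FGW}, their Cartan invariant is $\arg(2+2e^{\ii\theta})=\theta/2$. So (P2) says that the projected polygon turns by at most $2\cdot10^{-4}$ at each vertex.

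\begin{lemma}\label{lem:straight}
Move the projection of a locally slim polygon by a Euclidean motion so that $z_0=0$ and $z_1=1$. Then $|z_j-j|<0.006$ for $-7\le j\le7$.
\end{lemma}

\begin{proof}
The unit vector $z_{k+1}-z_k$ has argument at most $2\cdot10^{-4}|k|$ in absolute value. Hence $|z_j-j|\le2\cdot10^{-4}(1+2+\dots+7)=0.0056$.
\end{proof}

\subsection{Approximating Legendrian knots}

Every knot type has a smooth Legendrian representative in $\C\times\R$ (see \cite{Etnyre}). Its vertical projection is an immersed closed curve, which we may rescale to have length one.

\begin{proposition}\label{prop:approx}
Let $\kappa=[z,t]:\R/\Z\to\C\times\R$ be a smooth Legendrian embedding with $|z'|=1$. For every large enough $p$ there is a locally slim $p$-gon $(m_j)$, and these polygons can be chosen so that
\[
\max_j\ d\bigl(\delta_{1/p}(m_j),\kappa(j/p)\bigr)\longrightarrow0\qquad\text{as }p\to\infty .
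\]
\end{proposition}

\begin{proof}
We may assume $\kappa(0)=[0,0]$. Write $z'=e^{\ii\theta}$ with $\theta$ smooth on $[0,1]$. For a piecewise continuous $\psi:[0,1]\to\R$, let $\kappa_\psi$ be the horizontal path from $[0,0]$ whose projection has velocity $e^{\ii\psi}$. The map $\psi\mapsto\kappa_\psi$ is continuous for uniform convergence, and $\kappa_\theta=\kappa$. The difficulty is to find a step function $\psi$ for which $\kappa_\psi$ closes up.

Vary $\theta$ in the direction of a smooth function $f$. The variation $\dot z$ of the projection satisfies $\dot z'=\ii fz'$. Differentiating $t(1)=-2\int_0^1\Im(\bar zz')$ and integrating by parts, with $z(0)=z(1)=0$, we find
\[
\dot z(1)=\ii\int_0^1fz',\qquad
\dot t(1)=-4\int_0^1\Im(\bar z\,\dot z')=-2\int_0^1f\,(|z|^2)' .
\]
The periodic functions $f_1=\Re z'$, $f_2=\Im z'$ and $f_3=(|z|^2)'$ are linearly independent. Otherwise the projection would lie in a line or in a circle. A closed immersed curve cannot lie in a line. If it lay in a circle it would enclose a non-zero signed area, contradicting $t(1)=t(0)$.

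For $a\in\R^3$ put $\theta_a=\theta+\sum a_kf_k$ and $E(a)=\kappa_{\theta_a}(1)$. The Gram matrix of the $f_k$ is invertible, so $E$ is a local diffeomorphism at $0$, and $E(0)=[0,0]$. Put $\theta_{a,p}(s)=\theta_a(\lfloor ps\rfloor/p)$ and $E_p(a)=\kappa_{\theta_{a,p}}(1)$. The continuous maps $E_p$ converge to $E$ uniformly near $0$. By invariance of the degree, there are parameters $a_p\to0$ with $E_p(a_p)=[0,0]$ for all large $p$.

The corresponding closed paths $\kappa_p$ converge uniformly to $\kappa$, and each consists of $p$ horizontal segments of length $1/p$. Set $m_j=\delta_p(\kappa_p(j/p))$. Then (P1) holds. The functions $e^{\ii\theta_{a_p}}$ are periodic and uniformly Lipschitz, so all turning angles are $O(1/p)$, which gives (P2).

For (P3), choose $\eta>0$ such that the directions $e^{\ii\theta_{a_p}}$ turn by less than $\arccos(7/8)$ on each interval of length $\eta$. If $8\le|i-j|\le\eta p$, then $d(m_i,m_j)\ge|z_i-z_j|\ge\frac78|i-j|\ge7$. If $|i-j|\ge\eta p$, then $d(\kappa(i/p),\kappa(j/p))$ is at least some constant $c>0$, since $\kappa$ is injective. For large $p$ we get $d(m_i,m_j)\ge cp/2\ge7$.
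\end{proof}

\section{Complex reflections along a locally slim polygon}

We now attach a representation of $G=G_{p,q}$ to a locally slim polygon and prove that it is convex cocompact when $q\le5$. We begin with the normal form on which the ping-pong is played. Throughout, $p\ge5$.

\subsection{Normal forms in polygon groups}\label{sec:normal}

A \emph{syllable of type $i$} is a non-trivial power of $g_i$. Types $i$ and $j$ are \emph{adjacent} if $|i-j|=1$. We use two moves on words in the syllables. A \emph{shuffle} exchanges two neighbouring syllables of adjacent types. A \emph{merge} replaces two neighbouring syllables of the same type by their product, and deletes them if this product is trivial. A word is \emph{reduced} if no sequence of shuffles makes a merge possible. Clearly these moves turn any word into a reduced one.

By the normal form theorem for graph products \cite{Green,HM}, two reduced words for the same element differ by shuffles. In particular, the length of any reduced word for $w$ is the word length $|w|$ with respect to the set of all syllables.

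\begin{definition}
A \emph{block} is a syllable, or a product of two syllables of adjacent types. Its \emph{support} is the set of the types that occur. An ordered pair of blocks $(c,c')$ is \emph{admissible} if there is $i\in\supp c$ such that $|i-j|\ge2$ for all $j\in\supp c'$.
\end{definition}

\begin{lemma}\label{lem:blocks}
Every $w\ne1$ in $G$ is a product $c_1\cdots c_n$ of $n\ge|w|/2$ blocks such that each pair $(c_k,c_{k+1})$ is admissible, and such that $\supp c_1$ contains the type of the first syllable of every reduced word for $w$.
\end{lemma}

\begin{proof}
Take a reduced word for $w$. Call one of its syllables \emph{initial} if its type is adjacent to the types of all the syllables before it. Shuffles do not affect this property. Initial syllables have pairwise adjacent types, so there are one or two of them. Shuffle them to the front, call their product $c_1$, and repeat with the rest of the word. Only admissibility needs checking.

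Let $j\in\supp c_{k+1}$. Then $j\notin\supp c_k$, because the word is reduced. Also $j$ is not adjacent to every element of $\supp c_k$, or its syllable would have been initial one step earlier. This settles the case where $c_k$ is a syllable. Otherwise, say $\supp c_k=\{0,1\}$. Since $p\ge5$, the set $\supp c_{k+1}$ misses $-1$ or misses $2$. We take $i=0$ in the first case and $i=1$ in the second.
\end{proof}

\subsection{The representation}

Let $(m_i)$ be a locally slim $p$-gon and let $2\le q\le5$. Put $\bv_i=\bmm_i+\frac12\binf$. Then $\la\bv_i,\bv_j\ra=1+\la\bmm_i,\bmm_j\ra$, and so
\[
\la\bv_i,\bv_i\ra=1,\qquad\la\bv_i,\bv_{i+1}\ra=0,\qquad\la\bv_i,\binf\ra=1 .
\]
The $\C$-circle polar to $\bv_i$ consists of the points joined to $m_i$ by a horizontal segment of length $1/\sqrt2$. It therefore meets both edges at $m_i$. By the orthogonality relation, the complex reflections
\begin{equation}\label{eq:rho}
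\rho(g_i):X\longmapsto X+(e^{2\pi\ii/q}-1)\la X,\bv_i\ra\,\bv_i
\end{equation}
define a homomorphism $\rho:G\to\Un(2,1)$. We also write $\rho$ for its projection to $\PU(2,1)$, and we abbreviate $\rho(w)x$ to $wx$.

A block $c=g_i^kg_{i+1}^l$, with $l=0$ if it is a syllable, satisfies
\begin{equation}\label{eq:cinf}
c\,\binf=\binf-\alpha\bv_i-\beta\bv_{i+1},\qquad
\alpha=1-e^{2\pi\ii k/q},\quad\beta=1-e^{2\pi\ii l/q}.
\end{equation}
Since $\Re(\alpha+\beta)>0$, the block does not fix $\infty$, and
\begin{equation}\label{eq:centre}
r(c)=\frac1{|\alpha+\beta|},\qquad
z(c\infty)=(1-\mu)z_i+\mu z_{i+1},\quad\text{where }\mu=\frac\beta{\alpha+\beta}.
\end{equation}
The hypothesis $q\le5$ enters only through the next lemma.

\begin{lemma}\label{lem:estimates}
Let $c$ be a block.
\begin{enumerate}
\item If $c$ is a syllable, then $r(c)<0.86$.
\item If $c$ has two syllables, then $|\mu|\le1$, $|1-\mu|\le1$, and
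\[
|\Re\mu-\tfrac12|\le0.2,\qquad|\Re\mu-\tfrac12|+r(c)<0.73 .
\]
\item For every $j\in\supp c$ we have $d(c\infty,m_j)<1.4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\alpha=2/(1+\ii x)$ with $x=\cot(\pi k/q)$, and $|x|\le\cot(\pi/5)<1.38$. For a syllable, $r(c)=\frac12\sqrt{1+x^2}<0.86$.

If there are two syllables, write likewise $\beta=2/(1+\ii y)$, and set $u=x+y$ and $u'=x-y$. Then $|u|+|u'|=2\max(|x|,|y|)<2.76$. We compute
\[
\mu=\frac{1+\ii x}{2+\ii u},\qquad1-\mu=\frac{1+\ii y}{2+\ii u},\qquad
\Re\mu-\frac12=\frac{uu'}{2(4+u^2)} .
\]
The first two numbers have modulus less than $0.86$. The bound $0.2$ on the third follows from $5|u|(2.76-|u|)\le8+2u^2$, which holds because $7s^2-13.8s+8$ has no real root. Next,
\[
r(c)=\frac{|1+\ii x|\,|1+\ii y|}{2\,|2+\ii u|}\le\frac{2+x^2+y^2}8=\frac{4+u^2+u'^2}{16}.
\]
Adding $|\Re\mu-\frac12|\le|uu'|/8$, we obtain
\[
|\Re\mu-\tfrac12|+r(c)\le\frac{4+(|u|+|u'|)^2}{16}<\frac{4+2.76^2}{16}<0.73 .
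\]

Finally, \eqref{eq:cinf} gives $\la c\binf,\bmm_i\ra=(1-\frac\alpha2)+\frac\beta2$, and both terms have modulus at most $1$. Hence $d(c\infty,m_i)^2\le2r(c)<1.72$. The case $j=i+1$ is symmetric.
\end{proof}

\subsection{Ping-pong}

Set $T(c)=0.7$ if the block $c$ is a syllable and $T(c)=1$ otherwise, and set $S(c)=r(c)/T(c)$. By Lemma \ref{lem:estimates}, $S(c)<1.23$. By Lemma \ref{lem:inversion}, the block $c$ sends the exterior of the Cygan ball of radius $S(c)$ about $c^{-1}\infty$ into the ball of radius $T(c)$ about $c\infty$.

\begin{lemma}\label{lem:gap}
If $(c,c')$ is admissible, then $d(c^{-1}\infty,c'\infty)\ge S(c)+T(c')+0.04$.
\end{lemma}

\begin{proof}
Note that $c^{-1}$ is a block with the same support and the same value of $r$ as $c$. Renumber the vertices so that $0\in\supp c$ and $|j|\ge2$ for all $j\in\supp c'$. If some $j\in\supp c'$ has $|j|\ge8$, then (P3) and Lemma \ref{lem:estimates}(3) show that the distance is at least $7-2.8$, which is enough.

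Otherwise $\supp c'$ lies in $\{2,\dots,7\}$ or in $\{-7,\dots,-2\}$. Normalise the projection as in Lemma \ref{lem:straight}. Let $\zeta$ and $\zeta'$ be the values that \eqref{eq:centre} gives for $z(c^{-1}\infty)$ and $z(c'\infty)$ when each $z_j$ is replaced by $j$. Each is within $0.012$ of the true value, since the coefficients in \eqref{eq:centre} have modulus at most $1$.

If $c$ is a syllable then $\zeta=0$. If not, then $|\Re\zeta|+S(c)<0.5+0.73$ by Lemma \ref{lem:estimates}(2). If $c'$ is a syllable then $|\Re\zeta'|\ge2$. If not, then $|\Re\zeta'|\ge2.5-0.2$. In all cases
\[
|\Re\zeta|\le1.23-S(c),\qquad|\Re\zeta'|\ge1.3+T(c').
\]
By \eqref{eq:projection}, the distance is at least $S(c)+T(c')+0.07-0.024$.
\end{proof}

\begin{theorem}\label{thm:cc}
Let $(m_i)$ be a locally slim $p$-gon and let $2\le q\le5$. The representation $\rho:G_{p,q}\to\PU(2,1)$ defined by \eqref{eq:rho} is faithful and convex cocompact, and $\infty$ is not in its limit set. If $w$ has a reduced word beginning with a syllable of type $i$, then $d(w\infty,m_i)<3$.
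\end{theorem}

\begin{proof}
Write $w\ne1$ as $c_1\cdots c_n$, as in Lemma \ref{lem:blocks}. Put $x_k=c_k\cdots c_n\infty$, $S_k=S(c_k)$ and $T_k=T(c_k)$. We show by descending induction that $x_k\ne\infty$ and that $d_k=d(x_k,c_k\infty)$ is less than $T_k$. This holds for $k=n$, where $d_n=0$. If it holds for $k+1$, then by Lemma \ref{lem:gap} the number $D_k=d(x_{k+1},c_k^{-1}\infty)$ satisfies
\begin{equation}\label{eq:D}
D_k-S_k\ge T_{k+1}-d_{k+1}+0.04>0 .
\end{equation}
So $x_k\ne\infty$, and $d_k=S_kT_k/D_k<T_k$ by Lemma \ref{lem:inversion}.

In particular $w\infty\ne\infty$, so $\rho$ is faithful. Also $d(w\infty,m_i)<1+1.4$ for $i\in\supp c_1$, which is the last assertion.

We now turn the margin in \eqref{eq:D} into exponential growth. Put $e_k=(T_k^2-d_k^2)/(2T_k)$. Then $0<e_k\le\frac12$ and $e_k\le T_k-d_k$. Since $r(c_k)=S_kT_k$ and $d_k=S_kT_k/D_k$, we get for $k<n$
\[
\frac{D_k^2}{r(c_k)}\,e_k=\frac{D_k^2-S_k^2}{2S_k}\ge D_k-S_k\ge e_{k+1}+0.04\ge1.08\,e_{k+1}.
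\]
Apply the first formula of Lemma \ref{lem:inversion} repeatedly, and use $r(c_n)<1$ and $e_n\ge0.35$:
\[
|\la w\binf,\binf\ra|=\frac1{r(c_n)}\prod_{k=1}^{n-1}\frac{D_k^2}{r(c_k)}
\ge1.08^{\,n-1}\,\frac{e_n}{e_1}\ge0.7\cdot1.08^{\,n-1}.
\]
As $n\ge|w|/2$, inequality \eqref{eq:norm} shows that the orbit map is a quasi-isometric embedding.

Finally, $\infty$ is an isolated point of the closure of its orbit. This closure contains the limit set, which has no isolated point. So $\infty$ is not a limit point.
\end{proof}

\subsection{An obstruction for large orders}

Some bound on $q$ is necessary, whatever the shape of the configuration.

\begin{proposition}\label{prop:ten}
If $p\ge5$ and $q\ge10$, no discrete subgroup of $\PU(2,1)$ is isomorphic to $G_{p,q}$.
\end{proposition}

\begin{proof}
Suppose that $G_{p,q}$ is such a subgroup. The fixed set of $g_i$ in $\HdC$ is a point or a complex line. It is preserved by the infinite discrete group $\la g_{i-1}\ra*\la g_{i+1}\ra$, so it is a line $L_i$. The finite group $\la g_i,g_{i+1}\ra$ fixes a point $y_i\in L_i\cap L_{i+1}$. This group is not cyclic, so $L_i\ne L_{i+1}$. Since $g_i$ and $g_{i+1}$ commute, the two lines are orthogonal at $y_i$. The closed geodesic polygon with vertices $y_i$ thus has right angles.

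Suitable powers of $g_{i-1}$ and $g_{i+1}$ act on $L_i$ as the rotations of angle $2\pi/q$ about $y_{i-1}$ and $y_i$. Let $\ell_i=\dist(y_{i-1},y_i)$. As $L_i$ has curvature $-4$, the product of these rotations has trace $\pm2(1-2\sin^2(\pi/q)\cosh^2\ell_i)$ in $\mathrm{PSL}(2,\R)$. The product has infinite order in $G_{p,q}$, so it fixes no point of $L_i$. Therefore $\cosh\ell_i\ge1/\sin(\pi/10)>3$, and so $\tanh(\ell_i/2)>1/\sqrt2$.

Let $y_j$ be a vertex at maximal distance $D$ from $y_0$. Take a side at $y_j$, of length $\ell$, and let $\varphi$ be its angle with the segment $[y_j,y_0]$. Comparison with the plane of curvature $-1$ gives
\[
\cos\varphi\ge\frac{\cosh D\cosh\ell-\cosh D}{\sinh D\sinh\ell}>\tanh(\ell/2)>\frac1{\sqrt2}.
\]
So both sides at $y_j$ make an angle less than $\pi/4$ with the same segment. This contradicts their orthogonality.
\end{proof}

\section{Carpet subgroups of polygon groups}

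In this section $p\ge5$ and $G=G_{p,5}$. We construct a $3$-manifold group inside $G$ by a combinatorial argument, and then apply Theorem \ref{thm:cc}.

The idea is as follows. The even subgroup of $W_p$ is generated by $p$ elements of order three, and two consecutive generators span a group of order twelve. We view these twelve elements as the off-diagonal cells of a $4\times4$ grid, and we place that grid in the $5\times5$ grid $\la g_i,g_{i+1}\ra$. The fifth row and column prevent the added cells from linking up around the polygon. The use of finite quotients to label the cells, and of a convex completion, is in the spirit of Haglund's work on right-angled buildings \cite{Haglund}.

\subsection{The manifolds $N_p$}

In real hyperbolic $3$-space, take a regular right-angled $p$-gon, of inradius $\varrho$, and erect on its sides the planes orthogonal to it. Cut by the plane orthogonal to the axis of symmetry at the height $h$ given by $\sinh h\sinh\varrho=\frac12$. This plane meets the lateral ones at angle $\pi/3$. The resulting prism is compact, because $\frac12+\frac13+\frac13>1$. The reflections $\tau$ in its top face and $s_i$ in its lateral faces generate the Coxeter group $W_p$ of \eqref{eq:W}. We do not reflect in the base.

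Let $F=\Z/5\Z$. For each $i$, define $\phi_i:W_p\to\Sym(F)$ by
\[
\tau\mapsto(1\,2),\qquad s_{i+1}\mapsto(2\,3),\qquad s_{i-1}\mapsto(2\,4),\qquad
s_j\mapsto(0\,1)\ \text{ for }j\ne i\pm1 .
\]
The relations hold, since each $\phi_i(s_j)$ shares one letter with $(1\,2)$, and consecutive ones are equal or disjoint. The subgroups $\la\tau,s_i,s_{i+1}\ra$ and $\la\tau,s_{i-1},s_i\ra$ have order $24$, and $\phi_i$ maps them isomorphically onto $\Sym\{0,1,2,3\}$ and $\Sym\{0,1,2,4\}$. Put
\[
H_0=\bigcap_i\ker\phi_i .
\]

\begin{lemma}\label{lem:manifold}
The group $H_0$ is the fundamental group of a compact hyperbolic $3$-manifold $N_p$ with non-empty totally geodesic boundary. Its Gromov boundary is a Sierpi\'nski carpet.
\end{lemma}

\begin{proof}
Every finite subgroup of $W_p$ is conjugate into some $\la\tau,s_i,s_{i+1}\ra$, on which $\phi_i$ is injective. So $H_0$ is torsion-free and of finite index. Gluing copies of the prism indexed by $H_0\backslash W_p$ along their top and lateral faces gives a compact hyperbolic manifold with fundamental group $H_0$. Its boundary is made of the bases. It is totally geodesic, because the base is orthogonal to all the faces it meets. The boundary of such a group is a carpet \cite[Section 4]{KK}.
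\end{proof}

\subsection{Labels}

Let $H$ be the even subgroup of $W_p$; it contains $H_0$. Put $a_i=\tau s_i$. The Reidemeister--Schreier method gives
\[
H=\la\,a_i,\ i\in\Z/p\Z\mid a_i^3=(a_i^{-1}a_{i+1})^2=1\,\ra .
\]
The subgroup $A_i=\la a_i,a_{i+1}\ra$ is the even part of $\la\tau,s_i,s_{i+1}\ra$ and has order $12$. We define \emph{labels} $\lambda_i:H\to F$ by $\lambda_i(h)=\phi_i(h)(0)$.

\begin{lemma}\label{lem:labels}
Let $h\in H$.
\begin{enumerate}
\item $\lambda_i(ha_{i-1})=\lambda_i(ha_{i+1})=\lambda_i(h)$.
\item $\lambda_i(hA_{i-1})\cap\lambda_i(hA_i)=\lambda_i(h\la a_i\ra)$.
\item Inside $hA_i$, the four cosets of $\la a_i\ra$ have distinct labels $\lambda_{i+1}$, and the four cosets of $\la a_{i+1}\ra$ have distinct labels $\lambda_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The permutations $\phi_i(a_{i\pm1})$ fix $0$, which gives (1). The orbits of $0$ under $\phi_i(A_{i-1})$, $\phi_i(A_i)$ and $\phi_i(\la a_i\ra)$ are $\{0,1,2,4\}$, $\{0,1,2,3\}$ and $\{0,1,2\}$. Applying $\phi_i(h)$ gives (2). It also shows that $\lambda_i$ and $\lambda_{i+1}$ each take four values on $hA_i$. With (1), this gives (3).
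\end{proof}

\begin{lemma}\label{lem:Phi}
There is a unique map $\Phi:H\to G$ such that $\Phi(1)=1$ and
\begin{equation}\label{eq:Phi}
\Phi(h')=\Phi(h)\,g_i^{\lambda_i(h')-\lambda_i(h)}\,g_{i+1}^{\lambda_{i+1}(h')-\lambda_{i+1}(h)}
\qquad\text{whenever }h'\in hA_i .
\end{equation}
It satisfies $\Phi(kh)=\Phi(k)\Phi(h)$ for all $k\in H_0$ and $h\in H$.
\end{lemma}

\begin{proof}
Let the free group on the $a_i$ act on the right on $H\times G$ by
\[
(h,w)\cdot a_i=\bigl(ha_i,\ w\,g_i^{\lambda_i(ha_i)-\lambda_i(h)}\bigr).
\]
Consider a word in $a_i^{\pm1}$ and $a_{i+1}^{\pm1}$ that takes $h$ to $h'$. By Lemma \ref{lem:labels}(1) and the relation $[g_i,g_{i+1}]=1$, it multiplies $w$ on the right by the factor in \eqref{eq:Phi}. Each relator of $H$ is such a word with $h'=h$, so the action descends to $H$. Define $\Phi$ by $(1,1)\cdot h=(h,\Phi(h))$. Uniqueness is clear.

Left multiplication by $k\in H_0$ preserves all the labels. So $h\mapsto\Phi(k)^{-1}\Phi(kh)$ has the defining properties of $\Phi$, and is equal to it.
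\end{proof}

\subsection{Completion by grids}

For each $i$ and each coset $R\in H/A_i$, we call $\{R\}\times F\times F$ a \emph{grid of kind $i$}. We say that the coordinates $s$ and $t$ of a point $(R;s,t)$ have \emph{types} $i$ and $i+1$ respectively. The points $(R;\lambda_i(h),\lambda_{i+1}(h))$ with $h\in R$ are called \emph{original}.

Let $Y$ be the quotient of the disjoint union of all the grids by the identifications
\begin{equation}\label{eq:gluing}
\bigl(hA_{i-1};\lambda_{i-1}(h),s\bigr)\sim\bigl(hA_i;s,\lambda_{i+1}(h)\bigr)
\qquad(h\in H,\ i\in\Z/p\Z,\ s\in F).
\end{equation}
These glue a whole line of one grid to a whole line of another, and they respect the coordinate of type $i$. Both sides depend on $h$ only through $h\la a_i\ra$. We call the left side a \emph{predecessor} of the right side, and the right side a \emph{successor} of the left side.

By Lemma \ref{lem:labels}(3), a point $(R;s,t)$ of kind $i$ has at most one predecessor and at most one successor. It has a predecessor exactly when $t\in\lambda_{i+1}(R)$, and a successor exactly when $s\in\lambda_i(R)$.

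\begin{lemma}\label{lem:classes}
Each equivalence class is of one of the following two forms.
\begin{enumerate}
\item It consists of the $p$ original points defined by some $h\in H$, one of each kind.
\item It consists of at most three points, of consecutive kinds, each the predecessor of the next.
\end{enumerate}
\end{lemma}

\begin{proof}
The original points defined by $h$ succeed one another cyclically, so they form a class. It remains to consider a point $(R;s,t)$ of kind $i$ that is not original and has both a predecessor and a successor. We show that the chain stops at these two neighbours.

Choose $h\in R$ with $\lambda_{i+1}(h)=t$. As the point is not original, $s\notin\lambda_i(h\la a_i\ra)$. Since $s\in\lambda_i(hA_i)$, Lemma \ref{lem:labels}(2) gives $s\notin\lambda_i(hA_{i-1})$. So the predecessor $(hA_{i-1};\lambda_{i-1}(h),s)$ has no predecessor.

Similarly, choose $h'\in R$ with $\lambda_i(h')=s$. Then $t$ lies in $\lambda_{i+1}(h'A_i)$ but not in $\lambda_{i+1}(h'\la a_{i+1}\ra)$, hence not in $\lambda_{i+1}(h'A_{i+1})$. So the successor $(h'A_{i+1};t,\lambda_{i+2}(h'))$ has no successor.
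\end{proof}

Say that $y\in Y$ \emph{carries} the type $i$ if it has a representative of kind $i-1$ or $i$. In that case, define $y\cdot g_i^n$ by adding $n$ to the coordinate of type $i$ of this representative. If $y$ has representatives of both kinds, they are related by \eqref{eq:gluing}, so they give the same result. This defines an action of $\la g_i\ra$ on the elements that carry the type $i$.

\begin{lemma}\label{lem:square}
If $y\in Y$ carries the types $i$ and $i+1$, then it has a representative of kind $i$.
\end{lemma}

\begin{proof}
Otherwise $y$ has representatives of kinds $i-1$ and $i+1$ and none of kind $i$. By Lemma \ref{lem:classes}, the kinds of its representatives then form an interval of at most three elements in $\Z/p\Z$. But an interval that contains $i\pm1$ and not $i$ has $p-1\ge4$ elements.
\end{proof}

We make $Y$ into a graph by joining $y$ to $y\cdot\sigma$ for each syllable $\sigma$ whose type is carried by $y$. This graph is locally finite. It is connected: each grid spans a connected subgraph containing original points, and $h$ and $ha_i$ define points of a common grid. We define $\Phi$ on a grid of kind $i$ by
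\[
\Phi(R;s,t)=\Phi(h)\,g_i^{s-\lambda_i(h)}\,g_{i+1}^{t-\lambda_{i+1}(h)},\qquad h\in R .
\]
By \eqref{eq:Phi}, this does not depend on $h$. Both sides of \eqref{eq:gluing} are sent to $\Phi(h)g_i^{s-\lambda_i(h)}$. We obtain a map $\Phi:Y\to G$ such that $\Phi(y\cdot\sigma)=\Phi(y)\sigma$ along every edge.

\begin{proposition}\label{prop:isometric}
The map $\Phi$ is an isometric embedding of the vertex set of $Y$ in $G$, for the word metric given by the syllables.
\end{proposition}

\begin{proof}
A path from $y$ to $y'$ spells a word for $\Phi(y)^{-1}\Phi(y')$, so its length is at least $|\Phi(y)^{-1}\Phi(y')|$. It is enough to show that shuffles and merges of this word can be realised by paths with the same endpoints. Indeed, some path then spells a reduced word, and it has exactly this length by Section \ref{sec:normal}.

For a merge, this holds because $\la g_i\ra$ acts. For a shuffle, consider two successive edges whose types are $i$ and $i+1$, in either order. Their common vertex carries both types, so it has a representative in a grid of kind $i$ by Lemma \ref{lem:square}. Both edges can be followed in that grid, where translations of the two coordinates commute.
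\end{proof}

\begin{theorem}\label{thm:subgroup}
For every $p\ge5$, the restriction $\Phi:H_0\to G_{p,5}$ is an injective homomorphism and a quasi-isometric embedding.
\end{theorem}

\begin{proof}
It is a homomorphism by Lemma \ref{lem:Phi}. Since $H_0$ preserves the labels, it acts on the graph $Y$ by $k\cdot(R;s,t)=(kR;s,t)$. There are finitely many orbits of vertices, as $H_0$ has finite index in $H$. A vertex has at most one representative of each kind, so its stabiliser preserves a finite coset $R$. This stabiliser is trivial because $H_0$ is torsion-free.

Let $y_0$ be the vertex defined by $1\in H$. By the \v Svarc--Milnor lemma, the injective map $k\mapsto k\cdot y_0$ is a quasi-isometry from $H_0$ to $Y$. As $\Phi(k\cdot y_0)=\Phi(k)$, Proposition \ref{prop:isometric} completes the proof.
\end{proof}

\subsection{The carpet as a limit set}

We can now answer Kapovich's question.

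\begin{theorem}\label{thm:carpet}
For every large enough $p$, the group $\pi_1(N_p)$ has a faithful convex cocompact representation in $\PU(2,1)$. The limit set of its image is homeomorphic to the Sierpi\'nski carpet.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:approx}, a locally slim $p$-gon exists for every large $p$. Let $\rho$ be the representation of $G_{p,5}$ given by Theorem \ref{thm:cc}. By Theorem \ref{thm:subgroup}, the representation $\rho\circ\Phi$ of $H_0=\pi_1(N_p)$ is faithful, and its orbit map is a composition of two quasi-isometric embeddings. So it is convex cocompact. Its limit set is homeomorphic to $\partial H_0$, which is a carpet by Lemma \ref{lem:manifold}.
\end{proof}

\section{Knotted limit sets of surface groups}

We finally take $q=2$ and use the freedom in the choice of the Legendrian curve.

\subsection{Wild knots}

\begin{theorem}\label{thm:knot}
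Let $K\subset\Sph^3$ be a non-trivial smooth knot, and let $\Sigma$ be a closed orientable surface whose genus is large enough, depending on $K$. Then $\Gamma=\pi_1(\Sigma)$ has a faithful convex cocompact representation $\rho$ in $\PU(2,1)$, with limit circle $\Lambda$ and $\Omega=\Sph^3\setminus\Lambda$, such that:
\begin{enumerate}
\item the Toledo invariant of $\rho$ is zero;
\item $\pi_1(\Sph^3\setminus K)$ embeds in $\pi_1(\Omega)$;
\item $\Lambda$ is not locally flat at any of its points.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $k$ be the genus and let $p=2k+2$. The group $G=G_{p,2}$ acts on $\HdR$ as the reflection group of a regular right-angled $p$-gon $P$. Send the $g_i$ alternately to the two generators of $(\Z/2\Z)^2$. The kernel is torsion-free and orientation preserving, and has Euler characteristic $4-p$. We identify it with $\Gamma$.

Choose a Legendrian representative $\kappa$ of $K$ and locally slim $p$-gons $(m_i)$ as in Proposition \ref{prop:approx}. Theorem \ref{thm:cc} gives a faithful convex cocompact representation $\rho$ of $G$, and we restrict it to $\Gamma$. The pull-back of the K\"ahler class to $H^2(\Gamma,\R)$ comes from $G$. It is therefore invariant under $g_0$, which reverses the orientation of $\Sigma$. This proves (1).

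Let $J_i\subset\partial\HdR=\partial G$ be the open arc that the mirror of $g_i$ separates from $P$. Pick points $\xi_i\in J_{i-1}\cap J_i$. They cut the circle into arcs $[\xi_i,\xi_{i+1}]\subset J_i$, and we parametrise it by $\R/\Z$ so that $\xi_i=i/p$. Let $w_n\to\xi\in J_i$. For large $n$, the mirror of $g_i$ separates $P$ from $w_nP$, so $w_n$ has a reduced word beginning with $g_i$. Theorem \ref{thm:cc} gives $d(w_n\infty,m_i)<3$. Since $\infty\in\Omega$, it follows that $d(B_\rho(\xi),m_i)\le3$.

Now conjugate $\rho$ by $\delta_{1/p}$. By the last inequality and Proposition \ref{prop:approx}, the boundary maps converge uniformly to $\kappa$ as $p\to\infty$. Fix a closed tubular neighbourhood $V$ of $\kappa$. For large $p$, the circle $\Lambda$ lies in the interior of $V$ and is homotopic there to $\kappa$.

The torus $\partial V$ is $\pi_1$-injective in the connected $3$-manifold $V\setminus\Lambda$. Otherwise the loop theorem would give a meridian disc of $V$ disjoint from $\Lambda$, whereas such a disc meets every loop homotopic to the core. The torus is also $\pi_1$-injective in the exterior of $V$, because $K$ is non-trivial. Van Kampen's theorem gives (2). In particular, $\pi_1(\Omega)$ is not abelian.

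Suppose that some open set $U$ satisfies $(U,U\cap\Lambda)\cong(\R^3,\R)$. Choose a loxodromic $\gamma\in\rho(\Gamma)$ with repelling fixed point in $U$. Every compact subset of $\Omega$ lies in $\gamma^n(U\setminus\Lambda)$ for large $n$, and this set has cyclic fundamental group. So $\pi_1(\Omega)$ is abelian. This contradiction proves (3).
\end{proof}

\subsection{Quotients and deformations}

By a theorem of Xia \cite{Xia}, the representations of $\Gamma$ in $\PU(2,1)$ with a given Toledo invariant form a connected set. The same is not true of the convex cocompact ones.

\begin{corollary}\label{cor:bundle}
Let $\rho$ be as in Theorem \ref{thm:knot}. The manifold $M=\rho(\Gamma)\backslash\HdC$ is not homeomorphic to an open disc bundle over a closed surface. No path of convex cocompact representations joins $\rho$ to a representation in $\PO(2,1)$. In particular, the set of convex cocompact representations of $\Gamma$ with zero Toledo invariant is disconnected.
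\end{corollary}

\begin{proof}
The manifold $M$ is the interior of a compact manifold with connected boundary $Q=\rho(\Gamma)\backslash\Omega$. So $\pi_1(Q)$ is the fundamental group of the end of $M$, and the kernel of $\pi_1(Q)\to\pi_1(M)$ is a topological invariant of $M$. For a disc bundle this kernel is cyclic. Here it is $\pi_1(\Omega)$, which is not abelian.

Along a path of convex cocompact representations that starts in $\PO(2,1)$, the manifold $Q$ remains homeomorphic to the unit tangent bundle of $\Sigma$ (\cite[Theorem 9.12]{GW}; see also \cite[Section 5.2]{FGW}). Suppose that our $Q$ is of this form. The surjection $\pi_1(Q)\to\Gamma$ kills the class of the fibre, since this class is central and $\Gamma$ has trivial centre. It thus induces a surjection $\Gamma\to\Gamma$, which is injective because surface groups are Hopfian. So $\pi_1(\Omega)$ is cyclic, which is again a contradiction. The last assertion follows, since the set in question is open in the representation variety and hence locally path connected.
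\end{proof}

\end{document}
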